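\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eM}{\mathcal{M}}
\newcommand{\eF}{\mathcal{F}}
\newcommand{\eG}{\mathcal{G}}
\newcommand{\eK}{\mathcal{K}}
\newcommand{\eL}{\mathcal{L}}
\newcommand{\eQ}{\mathcal{Q}}
\newcommand{\be}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ttilde}{\widetilde T}
\newcommand{\Span}[1]{\langle #1\rangle}

\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
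\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{pf}{\paragraph{Proof}}{\hfill$\square$\par\medskip}
\newenvironment{pfthm}[1]{\paragraph{Proof of main theorem, #1}}{\hfill$\square$\par\medskip}

\title{Classifying the extensions of symmetric\\determinantal quartic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We classify the extensions of a quasismooth symmetric determinantal quartic K3 surface by any number of variables of weight $1$, in terms of the symmetric matrix. Every such surface extends to a $1$-parameter family of Fano $6$-folds whose general member is terminal, while quasismooth extensions exist exactly up to dimension $4$. This corrects and completes a theorem of Coughlan. As an application, weighted complete intersections in these $6$-folds fill an open subset of the moduli space of surfaces with $p_g=1$ and $K^2=2$.
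\end{abstract}

\section{Introduction}
Let $M(y)=y_1M_1+\dots+y_4M_4$ be a symmetric $4\times4$ matrix of linear forms, and let $z$ be a column of four more variables. Give the $y_i$ weight $2$ and the $z_i$ weight $3$. The equations
\begin{equation}\label{eq!format}
Mz=0,\qquad zz^t=\adj M
\end{equation}
define a graded ring $R$, and we assume throughout that $T=\Proj R\subset\PP(2^4,3^4)$ is a quasismooth surface over $\CC$. It is then a \emph{symmetric determinantal} K3 surface with $10\times\frac12$ points, isomorphic to the quartic $T_4\colon\det M(y)=0$.

An \emph{extension} of $T$ is a variety $W=\Proj R'\subset\PP(1^r,2^4,3^4)$, where $R'$ is a graded ring with a regular sequence $x=(x_1,\dots,x_r)$ of weight $1$ and an identification $R'/(x)=R$. Isomorphisms of extensions are required to induce the identity on $R$. The variety $W$ is normal of dimension $r+2$, and $-K_W=\Oh(r)$. Because $H^1(\Oh_T(n))=0$ for all $n$, any Cohen--Macaulay variety having $T$ as a transverse section by $r$ hyperplanes of weight $1$ is an extension in this sense.

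The main theorem of Coughlan's paper \cite{C} states that $T$ has a unique extension to a quasismooth Fano $6$-fold, and that paper leaves open how the $6$-fold is related to the matrix. Here we find all extensions of $T$, in every dimension, directly from the matrix. It turns out that the $6$-fold is not unique, and that it is never quasismooth.

Put $V=\CC^4$, and let $\eM\subset S^2V$ be the span of the $M_k$. We will see that the four equations of degree $5$ of any extension have the form
\[\bigl(M(y)+m(x)\bigr)z+q(x,y)=0.\]
Here $m$ is a quadratic map $\CC^r\to S^2V/\eM$, and the part of $q$ which is linear in $x$ is encoded by a linear map $s\colon\CC^r\to V$. For $0\ne\mu\in S^2V/\eM$, define the finite scheme
\[Z_\mu=\bigl\{[a]\in\PP(V):aa^t\in\eM+\CC\mu\bigr\}.\]
Write $\Span{Z_\mu}\subset V$ for its linear span, which is $0$ if $Z_\mu$ is empty, and put $\Span{Z_0}=V$. We say that $T_4$ is a \emph{Hessian} if $\eM$ is spanned by the partial derivatives of a cubic form.

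\begin{mainthm}\label{thm!main}
Let $T\subset\PP(2^4,3^4)$ be any quasismooth symmetric determinantal K3 surface.
\begin{enumerate}
\item[(I)] A pair $(s,m)$ comes from an extension of $T$ if and only if
\[s(\xi)\in\Span{Z_{m(\xi)}}\quad\text{for all }\xi\in\CC^r.\]
The extension is determined by $(s,m)$, together with at most one cubic form in $x$ when $T_4$ is a Hessian.
\item[(II)] The pairs $s(a)=a$, $m(a)=t\,aa^t$ with $t\in\CC$ give pairwise nonisomorphic extensions $W_t\subset\PP(1^4,2^4,3^4)$. If $T_4$ contains no line, these are all the extensions with $s$ bijective.
\item[(III)] For all but finitely many $t$, the variety $W_t$ is a terminal Fano $6$-fold with $10\times\frac12$ points, and it is quasismooth outside a curve. If $T_4$ contains no line or conic, this curve is a disjoint union of $10$ smooth rational curves.
\item[(IV)] There is a quasismooth extension of $T$ of dimension $n\ge3$ if and only if $n\le4$.
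\end{enumerate}
\end{mainthm}

A general $T_4$ contains no line or conic, and a Hessian always contains a line. The condition in (I) is solved explicitly in Theorem~\ref{thm!list}. The graded ring of $W_t$ is the cokernel of a symmetric $5\times5$ matrix
\[\begin{pmatrix}G&q^t\\q&M\end{pmatrix},\qquad M=M(y)+t\,aa^t,\qquad q\cdot z=\frac{\det(M_1z,M_2z,M_3z,a)}{y_4},\]
where the quotient is computed modulo (\ref{eq!format}), and $G$ is then found by linear algebra.

According to \cite{C}, a $6$-fold extension was first found by Stevens, in a computation for the Klein quartic curve. Coughlan treats general $T$ by projecting from a $\frac12$ point and extending the image; Remark~\ref{rmk!compare} compares his argument with our conclusions. We work instead with the rank condition for symmetric matrices, which is due to Catanese \cite{Ca2} and was developed in \cite{MP}, \cite{JS}, \cite{KU}. We reduce it to a linear condition on $q$, using a local model taken from \cite{C}, and solve that condition by a Koszul complex. The solutions are controlled by the matrices of rank $1$ in $\eM+\CC\mu$. Parts (I) and (II) are proved in Section~\ref{sec!extend}, and parts (III) and (IV) in Section~\ref{sec!sing}.

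Coughlan uses the $6$-fold as a key variety for a $16$-parameter family of surfaces with $p_g=1$ and $K^2=2$. Such surfaces had been constructed by Catanese and Debarre \cite{CD} from their bicanonical images. The singularities do not harm this application, and we obtain a converse on an open set, a question left open in \cite{C}.

\begin{cor}\label{cor!surfaces}
Complete intersections of type $(1,1,1,2)$ in the $6$-folds $W_0$ fill a nonempty open subset of the moduli space of regular surfaces of general type with $p_g=1$ and $K^2=2$.
\end{cor}
Section~\ref{sec!surfaces} describes the open subset explicitly.

\section{Symmetric matrices and the rank condition}\label{sec!symdet}
We regard elements of $S^2V$ as maps $V^*\to V$, so that $z\in V^*$, and $\PP(\cdot)$ denotes the space of lines. For a symmetric matrix $M$ over a polynomial ring $S$ with $\det M\ne0$, equations (\ref{eq!format}) define the ring
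\[R_M=S/(\det M)\oplus F,\qquad F=\coker M=\textstyle\sum Sz_i;\]
see \cite{Ca1}. Near a point $p$ where $M$ has corank $k$, we can \emph{split} $M$ by a congruence into an invertible block and a $k\times k$ block $M'$ vanishing at $p$. Then (\ref{eq!format}) becomes $M'z'=0$, $z'z'^t=\varepsilon\adj M'$ with $\varepsilon$ a unit. We call $M$ \emph{transverse} at $p$ if the entries $M'_{ij}$, $i\le j$, have independent differentials at $p$. We write $\Sigma$ for the locus where $M$ has corank $\ge2$.

\subsection{The web of quadrics}
By the Jacobian criterion, quasismoothness of $T$ means that $M(y)$ is transverse at every $y\ne0$. In particular $\eM$ contains no matrix of rank $1$. The points of rank $2$ are the nodes $P_1,\dots,P_{10}$ of $T_4$, and we put $\ell_i=\im M(P_i)\subset V$. These $2$-dimensional subspaces are distinct, because every pencil in $S^2\ell_i$ contains a matrix of rank $1$.

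Let $J(z)$ be the $4\times4$ matrix with columns $M_kz$, so that $J(z)y=M(y)z$.

\begin{lemma}\label{lem!web}
(I) The web $\eM$ has no base point. Hence if $K\subset V^*$ has dimension $2$ and $0\ne e\in K^*$, then $\eM|_K+eK^*=S^2K^*$.

(II) If $Z_\mu$ has length $\ge2$, then $\mu\in S^2\ell_i$ modulo $\eM$ for some $i$. For general $\mu\in S^2\ell_i$, the scheme $Z_\mu$ consists of two points spanning $\ell_i$.

(III) If some $Z_\mu$ has length $\ge3$, then $T_4$ contains a line.
\end{lemma}
\begin{pf}
If $z$ is a base point then $z^tJ(z)=0$. Thus $M(y)z=0$ for some $y\ne0$, and transversality fails at $y$. The second claim of (I) follows because $eK^*$ is the hyperplane of forms vanishing at one point.

The Veronese image of $Z_\mu$ lies in $\PP(\eM+\CC\mu)$ and misses the hyperplane $\PP(\eM)$, so it is finite. A subscheme of length $k\le3$ lies in $\PP(\Pi)$ for some $\Pi\subset V$ of dimension $k$, and it imposes independent conditions on quadrics. Therefore $\dim(\eM\cap S^2\Pi)\ge k-1$. For $k=3$ this gives a line in $T_4$, and for $k=2$ it shows that $\Pi$ is one of the $\ell_i$. For general $\mu\in S^2\ell_i$, the scheme $Z_\mu\cap\PP(\ell_i)$ is a general fibre of the double cover $\PP(\ell_i)\to\PP(S^2\ell_i/M(P_i))$. It consists of two points lying on no other $\PP(\ell_j)$. By the case $k=2$, it is the whole of $Z_\mu$.
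\end{pf}

\subsection{The Jacobian surface}\label{sec!jac}
The following geometry is classical; see \cite{Cos}. The surface
\[\Ttilde=\{M(y)z=0\}\subset\PP(\eM)\times\PP(V^*)\]
is the minimal resolution of $T_4$. Its two hyperplane classes and its exceptional curves $E_i$ satisfy
\[H_y^2=H_z^2=4,\qquad H_yH_z=6,\qquad 2H_z=3H_y-\textstyle\sum E_i.\]
The second projection has fibres $\PP(\ker J(z))$, and is birational onto the \emph{Jacobian surface} $\det J(z)=0$. The curves it contracts are lines of $T_4$. Thus $\rank J(z)\ge2$ always, with equality at only finitely many points, and at none if $T_4$ contains no line.

The surface
\[\Theta=\{(z,z'):z'^tJ(z)=0\}\subset\PP(V^*)\times\PP(V^*)\]
is symmetric in $z,z'$, and it misses the diagonal by Lemma~\ref{lem!web}. It is smooth. Indeed, a dependence among the differentials of its equations gives $y\ne0$ with $M(y)z=M(y)z'=0$, and then $z'^t\eM z=0$ contradicts transversality. If $T_4$ contains no line, then $\Ttilde$ and $\Theta$ are both isomorphic to the Jacobian surface. In this case $\iota\colon z\mapsto z'$ is an involution, and $\iota^*H_z=3H_z-H_y$ because $\adj J(z)$ is proportional to $yz'^t$.

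\begin{rmk}\rm A general $T_4$ contains no line or conic. The web has $9$ moduli and is determined by $(\Ttilde,H_y,H_z)$, so for a very general web the classes $H_y$, $E_i$ span the rational Picard group. A smooth rational curve $C$ of degree $d\le2$ through $k$ nodes would then have $-2=C^2=d^2/4-k/2$. This forces $d=2$, $k=6$ and $H_zC=0$, whereas $H_z$ contracts only lines.
\end{rmk}

\subsection{The rank condition}
Let $M$ be a symmetric $k\times k$ matrix over a polynomial ring $S$, and border it to
\[\La=\begin{pmatrix}G&q^t\\q&M\end{pmatrix}.\]
Index the rows by $0,\dots,k$, and write $\be_{ij}$ for the cofactors of $\La$. The $\be_{0j}$ generate the ideal $I=(\det M,\ \adj(M)q)$ of maximal minors of $(q\,|\,M)$. The \emph{rank condition} says that $I$ contains every cofactor:
\begin{equation}\label{eq!RC}\be_{ij}=\sum_{l=0}^kc_{ij}^l\be_{0l}\quad\text{with }c_{ij}^l\in S.\tag{RC}\end{equation}
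It is unchanged by congruences of $M$, by the congruences that add an element of $\im M$ to $q$, and by splitting off an invertible block. After splitting at a point we write $\La',G',q',M'$ for what remains.

Put $\ka=q\cdot z\in F$, the class of $q$ modulo $\im M$. We call $q$, or $\ka$, \emph{admissible} if
\[q(p)\in\im M(p)\quad\text{whenever $M(p)$ has corank exactly $2$.}\]
This linear condition is preserved by substitution of variables, and it can be checked on a dense subset of the corank $2$ locus. Every cubic form in $z$ is admissible, since $z_iz_jz_l=(\adj M)_{ij}z_l$.

\begin{lemma}\label{lem!RC}
Suppose that $\det M$ is irreducible, that $\Sigma$ has codimension $\ge3$, and that $\ka\ne0$.

(I) If \eqref{eq!RC} holds, then $\coker\La$, with generators $z_0,\dots,z_k$, has a unique structure of $S$-algebra with $z_0=1$. Its equations are the columns of $\La$ and $z_iz_j=\sum c_{ij}^lz_l$.

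(II) Given $M$ and $q$, condition \eqref{eq!RC} determines $G$ modulo $I$, also locally. Adding $\sum g_l\be_{0l}$ to $G$ preserves \eqref{eq!RC}, and adds $(\sum g_lz_l)(\adj M)_{ij}$ to the expression for $z_iz_j$, where $i,j\ge1$.

(III) If \eqref{eq!RC} holds, then $q$ is admissible. Conversely, suppose that $q$ is admissible and that $M$ is transverse of corank $2$ at a general point of each component of $\Sigma$. Then \eqref{eq!RC} holds for some $G$.
\end{lemma}
If $M$ and $q$ are homogeneous, then taking homogeneous parts makes $G$ and the $c_{ij}^l$ homogeneous too. Part (I) is standard \cite{Ca2}, \cite{MP}.
\begin{pf}
Modulo $\det M$, the symmetric matrix $\adj M$ has rank $1$ and $\adj(M)q\ne0$. So $\det M$ does not divide $q^t\adj(M)q$, and it is coprime to $\det\La$. Thus $\coker\La$ embeds in $(S/\det\La)[1/\det M]$ by $z_i\mapsto\be_{0i}/\be_{00}$. Since $\be_{0i}\be_{0j}\equiv\be_{00}\be_{ij}$ modulo $\det\La$, condition \eqref{eq!RC} makes the image a subring. This proves (I).

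The ideal $I$ has codimension $2$, so $S/I$ is Cohen--Macaulay by the Hilbert--Burch theorem. For $i,j\ge1$, the entry $G$ enters $\be_{ij}$ through the term $G(\adj M)_{ij}$. No associated prime of $I$ contains all the entries of $\adj M$, and (II) follows.

At a point of corank $2$ the ideal $I$ vanishes, so \eqref{eq!RC} gives $\rank\La\le k-1$. If $q\notin\im M$ there, then $\rank\La=\rank M+2=k$. Hence $q$ is admissible.

For the converse we first solve \eqref{eq!RC} locally at all points of codimension $\le3$. In corank $\le1$ we can take $G'=0$. At a generic point of $\Sigma$, the entries $\eta_1,\eta_2,\eta_3$ of $M'$ generate the maximal ideal, which contains the entries of $q'$ by admissibility. After adding an element of $\im M'$ to $q'$, we have
\begin{equation}\label{eq!local}
M'=\begin{pmatrix}\eta_3&-\eta_2\\-\eta_2&\eta_1\end{pmatrix},\qquad
q'=\begin{pmatrix}f_0\eta_1+f_1\eta_2+f_2\eta_3\\f_1\eta_1+f_2\eta_2+f_3\eta_3\end{pmatrix}.
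\end{equation}
Take $G'=f_1^2\eta_1+(2f_1f_2-f_0f_3)\eta_2+f_2^2\eta_3$. Expanding the cofactors gives
\begin{equation}\label{eq!triple}\begin{split}
\be_{11}&=(f_2^2-f_1f_3)\be_{00}+f_3\be_{02},\\
\be_{12}&=(f_0f_3-f_1f_2)\be_{00}-f_1\be_{01}-f_2\be_{02},\\
\be_{22}&=(f_1^2-f_0f_2)\be_{00}+f_0\be_{01}.
\end{split}\end{equation}
(Up to adding $\det M'$ to $G'$, this is the $3\times3$ matrix of \cite[Section 3]{C}, and (\ref{eq!triple}) gives Miranda's equations for a triple cover \cite{Mi}.) By (II), the local solutions glue to a function on $\Spec S/I$ outside a subset of codimension $2$. It extends to an element $G$ of the Cohen--Macaulay ring $S/I$. Now \eqref{eq!RC} holds at the associated primes of $I$, hence everywhere.
\end{pf}

\subsection{Admissible vectors}
Cramer's rule produces admissible elements. Work over $\CC[a,y_0,y]$ with $a\in V$ and $M=M(y)+y_0aa^t$, and put
\[\Delta_k=(-1)^k\det(M_1z,\dots,\widehat{M_kz},\dots,M_4z,a).\]
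The equation $Mz=0$ gives $\sum_{k=1}^4y_kM_kz\wedge a=0$, so $y_k\Delta_l=y_l\Delta_k$. Choose coordinates so that the line $y_1=y_2=0$ is not in $T_4$. Then $y_1,y_2$ is a regular sequence on $R_M$, and there is a unique $\ka_{a,y_0}\in F$ with
\begin{equation}\label{eq!cramer}y_k\,\ka_{a,y_0}=\Delta_k\qquad(k=1,\dots,4).\end{equation}
It depends on the basis of $\eM$ only through $M_1\wedge\dots\wedge M_4$, which we keep fixed. It is admissible, because the $\Delta_k$ are cubic in $z$ and $y\ne0$ at every point of corank $2$. Write $\ka_a=\ka_{a,0}\in R_7$; this is linear in $a$.

\begin{prop}\label{prop!adm}
(I) The map $a\mapsto\ka_a$ is an isomorphism from $V$ onto the admissible elements of $R_7$.

(II) The only admissible element of $R_3$ is $0$. The same holds for $R_5$ unless $T_4$ is a Hessian. For a Hessian, the admissible elements of $R_5$ form a space of dimension $1$, and $T_4$ contains a line.

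(III) Let $M=M(y)+y_0\mu$ with $\mu\notin\eM$ and $y_0$ of weight $2$. The admissible elements of $F_7$ form a space whose dimension is the length of $Z_\mu$. Setting $y_0=0$ maps this space onto $\{\ka_a:a\in\Span{Z_\mu}\}$.
\end{prop}
\begin{pf}
Let $\PP$ be $\PP^3=\PP(\eM)$ or $\PP^4=\PP(\eM+\CC\mu)$. Put $\eF=\coker\bigl(M\colon V^*\otimes\Oh(-1)\to V\otimes\Oh\bigr)$ and $\eG=S^3\eF$. Let $B\subset\PP$ be the set where $M$ is not transverse. It is closed and misses $\PP^3$, so it is finite, and it contains the points of rank $1$. Counting dimensions on each rank stratum, we see that $Mz=0$ has codimension $4$ in $\PP\times V^*$. So the Koszul complex of $Mz$ is exact, and its part of degree $3$ in $z$ is
\begin{equation}\label{eq!koszul}
0\to\textstyle\bigwedge^3V^*(-3)\to\bigwedge^2V^*\otimes V(-2)\to V^*\otimes S^2V(-1)\to S^3V\otimes\Oh\to\eG\to0.
\end{equation}

Outside $B$, multiplication $\eG\to\eF(3)$ identifies $\eG$ with the subsheaf of admissible sections. This is clear in corank $\le1$. In corank $2$, both the image and the admissible subsheaf equal $(\eta_1,\eta_2,\eta_3)\eF$. The map is injective there: the Koszul complex of $M'z'$ shows that $\eG$ has projective dimension $\le2$, so its associated points lie outside $\Sigma$. Sections of $\eF(k)$ extend across $B$, since $\eF$ has depth $\ge2$ there. Thus the admissible elements of $F_{9-2k}$ are $H^0(\PP\setminus B,\eG(-k))$.

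On $\PP^3$ the set $B$ is empty, and (\ref{eq!koszul}) gives
\begin{align}
H^0(\eG(-1))&=H^3\bigl(\textstyle\bigwedge^3V^*(-4)\bigr)=V,\label{eq!V}\\
H^0(\eG(-2))&=\ker\bigl(\eM\otimes V\to\textstyle\bigwedge^2V\otimes V\bigr)=(\eM\otimes V)\cap S^3V.\notag
\end{align}
The last space consists of the cubics whose partial derivatives lie in $\eM$. If a nonzero such cubic involved only three variables, then $T_4$ would contain a plane or $\eM$ a matrix of rank $1$. So its derivatives span $\eM$. Next, $H^0(\eG(-k))$ embeds in $H^0(\Ttilde,3H_z-kH_y)$. For $k=3$ this class has negative degree on the nef class $H_z$. For $k=2$ it is nonzero and orthogonal to $H_z$, so an effective divisor in it is supported on contracted lines and does not move. This proves (II).

On $\PP^4$, the sheaf $\eG(-1)$ has no cohomology by (\ref{eq!koszul}). Hence
\[H^0(\PP^4\setminus B,\eG(-1))=H^1_B(\eG(-1)).\]
Dualising (\ref{eq!koszul}) gives
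\[\mathcal{E}xt^3(\eG(-2),\omega_{\PP^4})=\coker\bigl(\textstyle\bigwedge^2V\otimes V^*(-1)\to\bigwedge^3V\otimes\Oh\bigr)=\bigwedge^3\eF.\]
This is a line bundle on the scheme $\rank M\le1$, which is $Z_\mu$. Its fibre at $[a]$ is $\bigwedge^3(V/a)=V^*/a^\perp$, so it is the restriction $\Oh_{Z_\mu}(1)$ of the hyperplane bundle of $\PP(V)$. Local duality now gives the dimension in (III).

The complex (\ref{eq!koszul}) remains exact on $\PP^3$, so there is an exact sequence
\[0\to\eG(-2)\xrightarrow{y_0}\eG(-1)\to\eG(-1)|_{\PP^3}\to0.\]
Its connecting map identifies (\ref{eq!V}) with $H^1(\PP^4,\eG(-2))=H^4(\bigwedge^3V^*(-5))=V$. An element lifts to $\PP^4\setminus B$ exactly when its class vanishes on that open set, that is, when it lies in the image of
\[H^1_B(\eG(-2))\to H^1(\PP^4,\eG(-2)).\]
The dual of this map is the natural map from $\Ext^3(\eG(-2),\omega)$ to $H^0(\mathcal{E}xt^3)$, which is the restriction $V^*\to H^0(\Oh_{Z_\mu}(1))$. So the elements of (\ref{eq!V}) that lift form the subspace $\Span{Z_\mu}$.

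It remains to compare (\ref{eq!V}) with $a\mapsto\ka_a$. For $a\notin\bigcup\ell_i$ and $\mu=aa^t$, the scheme $Z_\mu$ is the reduced point $[a]$, and $\ka_a$ lifts to $\ka_{a,y_0}$. Thus $a\mapsto\ka_a$, viewed as an endomorphism of $V$, fixes a general line and is a scalar. The scalar is nonzero, since at a general point of $T$ the matrix $J(z)$ has rank $3$, and we can choose $a$ outside its image. This proves (I) and (III).
\end{pf}

\section{Extending the determinantal format}\label{sec!extend}
\subsection{The matrix of an extension}
With Section~\ref{sec!surfaces} in mind, we allow any number of variables $y$ in the next statement.

\begin{prop}\label{prop!matrix}
Let $M^0$ be a symmetric $4\times4$ matrix of linear forms such that $\CC[y]/(\det M^0)$ is a normal hypersurface. Let $R'$ be an extension of $R_{M^0}$, and put $S=\CC[x,y]$. A choice of lifts of $y$ and $z$ determines a symmetric presentation $R'=\coker\La$ over $S$ which satisfies \eqref{eq!RC}. The entries $G,q,M$ have degrees $8,5,2$, and
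\[\La\equiv\La^0:=\diag(\det M^0,M^0)\mod(x).\]
Changing the lift of $z$ adds to $q$ an arbitrary element of $\im M$ of degree $5$. The extension is determined by $M$ and $\ka$, and it is $R_M$ if $\ka=0$.
\end{prop}
\begin{pf}
The presentation $\La^0$ of $R_{M^0}$ lifts to a square presentation $\La^1$ of $R'$ on the generators $z_0=1,z_1,\dots,z_4$. Let $\Omega$ be the fraction field of $S$. Homomorphisms $R'\to\Omega/S$ are given by vectors $v$ with $(\La^1)^tv\in S^5$. There is a unique one $\tau$ of degree $-8$ whose vector reduces to $(1/\det M^0,0,0,0,0)$ modulo $x$.

Write $z_iz_j=\sum c_{ij}^lz_l$ in $R'$, and put $b_{ij}=\sum c_{ij}^lv_l$. This has negative degree, so it is the only homogeneous representative of $\tau(z_iz_j)$. Hence $b=(b_{ij})$ is symmetric and depends only on the generators. Its columns are homomorphisms, so $(\La^1)^tb$ is a homogeneous polynomial matrix. This matrix is the identity modulo $x$, and is therefore invertible. Thus $\La=b^{-1}$ is a symmetric presentation, and $b_{ij}=\sum c^l_{ij}b_{0l}$ is \eqref{eq!RC}. Replacing $z$ by $z+g$ changes $b$ by a congruence which fixes $M$ and replaces $q$ by $q-Mg$.

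The ring $\bar S=S/(\det M)$ is normal, so $\Sigma$ has codimension $\ge3$. If $\ka\ne0$, Lemma~\ref{lem!RC} determines $G$ modulo $I_8=\CC\det M$. Its value modulo $x$ then determines $G$, and with it the ring.

If $\ka=0$, take $q=0$. Then \eqref{eq!RC} gives $G=\det M$ and $c_{ij}^0=(\adj M)_{ij}$, and $R'=\bar S\oplus F$ has rank $2$ over $\bar S$. The vector of traces of the $z_i$ has degree $3$ and is killed by $M$ modulo $\det M$, so it is zero for reasons of degree. Thus $F$ is the trace zero part of $R'$. It follows that $F\cdot F\subset\bar S$ and $R'=R_M$.
\end{pf}

Now return to $T$, and write $M=M(y)+m(x)$. Changing the lift of $y$ changes $m$ by a quadratic map with values in $\eM$.

\begin{cor}\label{cor!data}
Extensions of $T$, up to isomorphism over $\CC[x]$, correspond bijectively to pairs $(m,\ka)$, where $m\colon\CC^r\to S^2V/\eM$ is quadratic and $\ka\in F_8$ is admissible.
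\end{cor}
\begin{pf}
Only existence remains to be proved, and we may assume $\ka\ne0$. Each component of $\Sigma$ is a cone of dimension $\ge r+1$. So it contains one of the points $(0,P_i)$, where $M$ is transverse of corank $2$. Lemma~\ref{lem!RC} therefore gives $G$. Modulo $x$ we have $q=0$, so \eqref{eq!RC} makes $G$ a scalar multiple of $\det M$ there. Add a multiple of $\det M$ to $G$ to make this scalar $1$. Then $\La\equiv\La^0$, so $x$ is a regular sequence on the ring $\coker\La$. Modulo $x$ we also have $c^0_{ij}=(\adj M)_{ij}$, and the other $c_{ij}^l$ with $i,j\ge1$ vanish because they have odd degree. So the quotient ring is $R$.
\end{pf}

This correspondence commutes with linear substitutions in $x$. Since $F$ is free over $\CC[x]$, the element $\ka$ is determined by its restrictions $\ka(\xi)$ to a dense set of lines $\CC\xi\subset\CC^r$. On such a line, with coordinate $x$, no component of $\Sigma$ lies in $x=0$. So we may divide $\ka(\xi)$ by a power of $x$ and keep admissibility. In particular its lowest coefficient is an admissible element of $R_7$, $R_5$ or $R_3$. By Proposition~\ref{prop!adm}, there is a unique linear map $s\colon\CC^r\to V$ with
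\[\ka\equiv\ka_{s(x)}\mod(x)^2.\]
We define $W_t$ to be the extension with $x=a\in V$, $M=M(y)+t\,aa^t$ and $\ka=\ka_{a,t}$.

\subsection{The list of extensions}
\begin{thm}\label{thm!list}
(I) A pair $(s,m)$ comes from an extension if and only if $s(\xi)\in\Span{Z_{m(\xi)}}$ for all $\xi$. This holds if and only if, modulo $\eM$, we are in one of the following cases:
\begin{enumerate}
\item[(a)] $s=0$;
\item[(b)] $m=t\,ss^t$ for some $t\in\CC$;
\item[(c)] $s$ has values in $\ell_i$ and $m$ has values in $S^2\ell_i$, for some $i$;
\item[(d)] $m=Q(x)\mu$ for a quadratic form $Q$ and a fixed $\mu$, and $s$ has values in $\Span{Z_\mu}$.
\end{enumerate}
(II) The extension is determined by $(s,m)$, except possibly when $T_4$ is a Hessian and $m=Q(x)\mu$. In that case, two choices of $\ka$ differ by an element which is determined by a cubic form in $x$.
\end{thm}
\begin{pf}
Take an extension, and restrict to a line $\CC\xi$ with $m(\xi)\ne0$. By parity, $\ka(\xi)$ is $x$ times an admissible element of degree $7$ for $M(y)+y_0m(\xi)$, where $y_0=x^2$. So $s(\xi)\in\Span{Z_{m(\xi)}}$ by Proposition~\ref{prop!adm}.

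Next assume this condition. If the values of $m$ span at most a line, we are in case (d). Suppose that they span more, and that $s\ne0$. Then $Z_{m(\xi)}$ is nonempty for general $\xi$. If it has length $\ge2$, Lemma~\ref{lem!web} shows that $m$ has values in a single $S^2\ell_i/M(P_i)$. This space has dimension $2$, so $m(\xi)$ is general in it. Hence $\Span{Z_{m(\xi)}}=\ell_i$, which is case (c). If the length is $1$, then $m=t(x)ss^t$ for a rational function $t$ of degree $0$, and $s$ has rank $\ge2$. Since $\eM$ contains no matrix of rank $1$, the function $t$ is regular outside $\ker s$. It is therefore constant, which is case (b).

We now construct $\ka$ in each case. In (a) take $\ka=0$, and in (b) take $\ka=\ka_{s(x),t}$. In (d), with $\mu\ne0$, lift $s$ linearly to the space of Proposition~\ref{prop!adm}(III) and substitute $y_0=Q(x)$. The case $\mu=0$ is included in (b).

In (c), take $M_4=M(P_i)$, and let $e,f$ be a basis of $\ell_i$. Modulo $\ell_i$, the equation $Mz=0$ reads $\sum_{k\le3}y_kM_kz=0$. As in (\ref{eq!cramer}), Cramer's rule gives $\sigma\in S_4$ such that
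\[\det(M_2z,M_3z,e,f)=y_1\sigma\]
in $R_M$, and cyclically in $1,2,3$. Write $M_4z\wedge s=(s'\cdot z)\,e\wedge f$ with $s'\in\ell_i$, and put $q=-\sigma s'$. Then $y_k\ka=\Delta_k$ for $k\le3$, with $a=s(x)$. Thus $\ka$ has the required linear part, and it is admissible where $(y_1,y_2,y_3)\ne0$. At the remaining points of corank $2$ we have $\im M=\ell_i$, which contains $q$. This proves (I).

For (II), consider the difference $\ka$ of two admissible elements with the same $(s,m)$. Its part of degree $3$ in $x$ is a cubic form with values in the admissible elements of $R_5$. If that part vanishes, the remaining part has values in the admissible elements of $R_3$, so $\ka=0$. By Proposition~\ref{prop!adm}(II), it only remains to treat the case where the values of $m$ span more than a line. Then $Z_{m(\xi)}$ has length $\le2$ for general $\xi$, by Lemma~\ref{lem!web}. The map in Proposition~\ref{prop!adm}(III) is then injective, so $\ka(\xi)=0$.
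\end{pf}

\begin{pfthm}{parts (I) and (II)}
Part (I) is contained in Theorem~\ref{thm!list}. An isomorphism of extensions $W_t\cong W_{t'}$ preserves $s$, so it fixes the variables $a$. It also preserves $m$, so $t=t'$. Finally, suppose that $T_4$ contains no line and that $s$ is bijective. Then $T_4$ is not a Hessian, and cases (a) and (c) do not occur. In case (d), Lemma~\ref{lem!web} forces $\mu=0$. So we are in case (b), and the extension is some $W_t$.
\end{pfthm}

\section{Singularities of the extensions}\label{sec!sing}
Write $C=\Spec R'$ for the affine cone over an extension. It has dimension $r+3$ and is finite over $\Spec S$. Apart from the origin, it is smooth along $x=0$. The only orbifold points of $W$ are therefore the $10$ points $\frac12(1,\dots,1)$ on $T$.

\subsection{Unavoidable singularities}
\begin{lemma}\label{lem!sing}
(I) Suppose that $m(\xi)=0$ and $\ka(\xi)=x\ka_{s(\xi)}$ for some $\xi\ne0$. Then $C$ has a point over $\xi$ with tangent space of dimension $\ge9$.

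(II) Suppose that $M(p)$ has rank $1$, and that near $p$ the element $\ka$ is a cubic form in $z$ with regular coefficients. Then $\La(p)$ has rank $1$, and $C$ has exactly one point over $p$. The tangent space there has dimension $r+7$.
\end{lemma}
\begin{pf}
If $\ka(\xi)=0$ in (I), or $\ka=0$ in (II), we read the claim off from (\ref{eq!format}). We assume otherwise.

For (I), restrict to the line $\CC\xi$. Then $M=M(y)$ and $q=xq_2$, with $q_2$ quadratic in $y$. Lemma~\ref{lem!RC} over $\CC[y]$ gives a cubic $G_3$ for $q_2$, with $c_{ij}^0$ quadratic and the other $c_{ij}^l$ linear in $y$. Our extension has $G=\det M+x^2G_3$. By Lemma~\ref{lem!RC}(II), all its equations lie in $(y,z)^2$. So the tangent space at $(x,y,z)=(1,0,0)$ has dimension $9$.

For (II), split at $p$. We can take $q'=\sum(\adj M')_{ij}\gamma_{ij}$ for some vectors $\gamma_{ij}$. Apply Lemma~\ref{lem!RC} with the entries of $M'$ and the $\gamma_{ij}$ as independent variables of degrees $1$ and $0$. We obtain a solution of \eqref{eq!RC} in which $G'$, the $c_{ij}^0$ and the other $c_{ij}^l$ have degrees $3$, $2$ and $1$ in $M'$. The actual $G'$ differs from its specialisation by an element of $I$, and this changes $z'z'^t$ by a multiple of $\adj M'$. So the fibre over $p$ is $\CC[z']/(z')^2$, and all the local equations of $C$ in $\Spec S\times\CC^3$ vanish to order $2$ at $(p,0)$.
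\end{pf}

By (I), the $6$-fold $W_0$ has a singular point over every point of $\PP(V)$. Now let $t\ne0$. The matrix $M(y)+t\,aa^t$ vanishes only at the origin. If it has rank $1$ and $y\ne0$, then $M(y)$ has rank $2$, so $y=\la P_i$ and $a\in\ell_i$ for some $i$. Taking the determinant on $\ell_i$ gives
\[\la=\la_i(a):=-t\,a^tM(P_i)^{-1}a,\]
where the inverse is taken on $\ell_i$. The form $\la_i$ has two zeros in $\PP(\ell_i)$, namely the points $[a]$ with $M(P_i)=ab^t+ba^t$ for some $b$. We call these points \emph{special}.

If $a\in\ell_i$ and $\la_i(a)\ne0$, then (\ref{eq!cramer}) shows that Lemma~\ref{lem!sing}(II) applies at $(a,\la_i(a)P_i)$. By continuity, $\La$ has rank exactly $1$ at all such points with $a\ne0$. So their preimage in $C$ is flat over them, and every fibre is a single point. The reduced preimage defines a curve
\[B_i\subset W_t,\qquad B_i\cong\PP(\ell_i),\]
along which the tangent space of $C$ has dimension $\ge11$.

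\begin{thm}\label{thm!bound}
No extension of $T$ of dimension $\ge5$ is quasismooth.
\end{thm}
\begin{pf}
By Bertini's theorem we may assume $r=3$, so that $\dim C=6$.

Suppose first that $m=Q(x)\mu$. At a zero $\xi$ of $Q$ we have $\ka(\xi)=x\ka_{s(\xi)}+x^3\theta(\xi)$, where $\theta(\xi)\in R_5$ is admissible and cubic in $\xi$. By Proposition~\ref{prop!adm}(II), the vanishing of $\theta(\xi)$ is at most one cubic condition. A conic and a cubic in $\PP^2$ meet, so Lemma~\ref{lem!sing}(I) applies.

Otherwise we are in case (a), (b) or (c) of Theorem~\ref{thm!list}, and $\ka$ is the element constructed there. In case (a), the locus $\rank M\le1$ is a cone of codimension $\le6$ in $\CC^7$. It contains a nonzero point, to which one part of Lemma~\ref{lem!sing} applies. In case (c), the map $m$ is given by two conics, so it has a zero $\xi$. There $y_1\ka=\Delta_1$ gives $\ka(\xi)=x\ka_{s(\xi)}$, and Lemma~\ref{lem!sing}(I) applies. The same lemma applies in case (b) if $s$ has a kernel. If it has none, then $W$ is a hyperplane section of $W_t$ with $t\ne0$. It meets $B_1$, and its cone has a tangent space of dimension $\ge10$ there.
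\end{pf}

\begin{rmk}\label{rmk!compare}\rm
Quasismoothness is not checked in \cite{C}. The equations of \cite[Theorem 3.2]{C} lie in $(y,z)^2$, as those of our $W_0$ do. The uniqueness argument for that theorem assumes, in its notation, that an element of $R\cdot1$ of degree $\le3$ in $u,v$ has no terms in $u^2v$ or $uv^2$. This fails for multiples of $y_1y_3-y_2^2$.
\end{rmk}

\subsection{The singular locus of $W_t$}
For $t\ne0$, rescaling $a$ and $z$ brings the matrix of $W_t$ to the form
\[M=M(y)+aa^t,\qquad\ka=\ka_{a,1},\qquad G=G^\circ+t\det M,\]
with $G^\circ$ independent of $t$. We use this form from now on. Let $\eL\subset\PP(V)$ be the closure of the set of $[a]$ satisfying one of the following:
\begin{enumerate}
\item[(i)] $\rank(J(z)\,|\,a)\le2$ for some $z\ne0$;
\item[(ii)] for some $y$, the matrix $M$ has corank $2$ and $\rank(J(z)\,|\,a)\le3$ for all $z\in\ker M$.
\end{enumerate}

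\begin{lemma}\label{lem!L}
The set $\eL$ has dimension $\le1$. It is empty if $T_4$ contains no line or conic.
\end{lemma}
\begin{pf}
By Section~\ref{sec!jac}, condition (i) gives finitely many lines, and none if $T_4$ contains no line. In (ii), the kernel $K$ gives a line $L$ on the Jacobian surface. There are finitely many of these, since that surface is birational to a K3 surface. For general $z\in L$ there is a unique $z'$ with $(z,z')\in\Theta$, and $a\cdot z'=0$. If $z'$ varies with $z$, this confines $[a]$ to a line. If $z'$ is constant, then $z'\notin L$, because $\Theta$ misses the diagonal. In this case the restrictions of $aa^t$ for $a\in z'^\perp$ span a subspace of dimension $5$ in $\Hom(K,V)$. They cannot all lie in the image of $\eM$, so $[a]$ lies on a conic.

If $T_4$ contains no line, then $H_yL=3-\deg\iota(L)\le2$. If it also contains no conic, this forces $H_yL=0$. Then $\iota(L)$ is a twisted cubic, and it lies in no plane $a^\perp$.
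\end{pf}

\begin{thm}\label{thm!smooth}
For all but finitely many $t$, the cone over $W_t$ is smooth at every point with $a\ne0$ and $[a]\notin\eL$, except along the curves $B_i$.
\end{thm}
\begin{pf}
We start with the scheme
\[\Gamma=\{(a,y,[z]):Mz=0,\ \rank(J(z)\,|\,a)\le3\},\]
and show that it is smooth of dimension $6$ where $[a]\notin\eL$. The rank is exactly $3$ there. So $\Gamma$ is isomorphic to the locus $Mz=0$ in the smooth $9$-fold
\[\{(z,z',a,y):(z,z')\in\Theta,\ a\cdot z'=0\}.\]
The vector $Mz=J(z)y+(a\cdot z)a$ has values in $z'^\perp=\im J(z)+\CC a$. Its derivatives in $y$ span $\im J(z)$. If $a\notin\im J(z)$, then $a\cdot z=0$, and the derivatives in $a$ give $\CC a$ because $z\ne z'$. This proves the claim. Where $y_l\ne0$, Cramer's rule shows that $\Gamma$ is cut out of $Mz=0$ by $\Delta_l$ alone.

Now let $w\in C$ lie over $p=(a,y)$, and split $\La$ at $p$. We argue according to the corank of $M(p)$. In corank $\le2$ we have $y\ne0$.

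\medskip\noindent\emph{Corank $0$ or $1$.} We show that the total space, with $t$ as a variable, is smooth. Generic smoothness then gives the result for all but finitely many $t$. In corank $0$, the only equation is $\det\La=0$, and it can be solved for $t$. In corank $1$ the equations are
\[M'u+q'=0,\qquad u^2=\varepsilon t+g_0+g_1u,\]
with $\varepsilon$ a unit and $g_0,g_1$ independent of $t$. The second can be solved for $t$. By (\ref{eq!cramer}), the scheme $M'=q'=0$ is $\Gamma$. So $dM'$ and $dq'$ are independent, and the first equation has nonzero differential.

\medskip\noindent\emph{Corank $2$.} Put $K=\ker M(p)$. If $a|_K\ne0$, then $M$ is transverse at $p$ by Lemma~\ref{lem!web}(I). If $a|_K=0$, then $K=\ker M(y)$, and $M$ is again transverse. So we can use the form (\ref{eq!local}), with $d\eta_1,d\eta_2,d\eta_3$ independent. Write $u,v$ for the remaining variables $z'$, and put
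\[n=(f_0,\ f_1-v,\ f_2+u),\qquad n'=(f_1+v,\ f_2-u,\ f_3).\]
By (\ref{eq!triple}) and Lemma~\ref{lem!RC}(II), the cone satisfies
\begin{equation}\label{eq!pf}n\cdot\eta=n'\cdot\eta=0,\qquad n\times n'=\la\eta\end{equation}
for some function $\la$. We need three of these equations to have independent differentials at $w$.

In the chart $(\zeta:1)$ of $\PP(K)$, formula (\ref{eq!cramer}) shows that $\Gamma$ is given by
\begin{equation}\label{eq!Gamma}\eta_1=\zeta^2\eta_3,\qquad\eta_2=\zeta\eta_3,\qquad f_0\zeta^3+2f_1\zeta^2+2f_2\zeta+f_3=0.\end{equation}
Since (ii) fails, the $f_j(p)$ are not all zero. So $n(w)$ and $n'(w)$ are proportional and not both zero. They are the differentials at $w$ of the two entries of $M'z'+q'$. After a change of basis in $K$ we may therefore assume that $n'(w)=0$ and $n(w)=(n_1,n_2,n_3)\ne0$.

If $n_3\ne0$, the derivatives of $n\times n'$ in $u,v$ have rank $2$, and $n\cdot d\eta$ is a third independent differential. If $n_3=0$, then $f_2(p)=f_3(p)=0$. Smoothness of (\ref{eq!Gamma}) at $\zeta=0$ then says that $d\eta_1,d\eta_2,df_3$ are independent. Among the differentials of (\ref{eq!pf}) are
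\[n_1d\eta_1+n_2d\eta_2,\qquad n_2df_3-\la\,d\eta_1,\qquad -n_1df_3-\la\,d\eta_2,\]
and two of these are independent. The last component of $n\times n'$ supplies a third, because its differential involves $n_1du+n_2dv$.

\medskip\noindent\emph{Corank $3$.} Away from the $B_i$, we have $y=0$ and $[a]$ is not special. Let $U\subset\PP(V)$ be the complement of $\eL$ and the special points. Let $\eQ$ be the bundle on $U$ with fibres $V/a$, and let $N(y)=\sum y_kN_k\in S^2(V/a)$ be the image of $M(y)$. Then $M'\equiv N(y)$ modulo $(y)^2$. The $N_k$ are independent, and $\det N\ne0$ because this web of conics has no base point. Our plan is to identify the part of $W_t\cap\{y=0\}$ over $U$ with
\[\Xi=\{\rank N(y)=1\}\subset U\times\PP(\eM).\]

First, $\Xi$ is smooth of dimension $3$. At a point of $\Xi$ write $M(y)=bb^t+ae^t+ea^t$, and put $K=\Span{a,b}^\perp$. The normal space to the rank $1$ locus is $S^2K^*$, and varying $y$ and $a$ gives the subspace $\eM|_K+e|_KK^*$. This is all of $S^2K^*$, by Lemma~\ref{lem!web}(I) if $e|_K\ne0$, and by transversality at $y$ otherwise.

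We can also view $\Xi\subset\PP(\eQ)$ as the base locus of the pencil of conics $\eK=\ker(S^2\eQ^*\to\eM^*\otimes\Oh)$. If this pencil had a fixed line, defined by $z\in a^\perp$, then $M(y)z\in\CC a$ for a $3$-dimensional space of $y$, and (i) would hold. So $\Xi\to U$ is finite and flat of degree $4$. Its Koszul complex gives
\begin{equation}\label{eq!Xi}\Oh_\Xi/\Oh_U\cong\eQ\otimes\det\eQ\otimes\det\eK=\eQ(-3).\end{equation}

Next fix $a$, and filter $F$ by powers of $(y)$. The associated graded module is $\coker N$. Each $\Delta_l$ lies in $(y)^2F$, and its leading term is, up to sign, the determinant of the three vectors $N_kz'$ with $k\ne l$. By (\ref{eq!cramer}), $\ka\in(y)F$. Its leading term $\ka_1$ of degree $1$ is nonzero. Indeed, for general $z\in a^\perp$ the matrix $J(z)$ is invertible, so the $N_kz$ span $V/a$; and such a $z$ is the kernel of some $N(y)$ of rank $2$.

Thus $q'\in(y)$, and \eqref{eq!RC} then gives $G'\in(y)$. Hence $\La'$ vanishes on $y=0$, and the part $\Xi'$ of $W_t\cap\{y=0\}$ over $U$ is finite and flat of degree $4$. Modulo $\Oh_U$, it has generators $z_i$ of degree $3$ and the single relation $a\cdot z=0$. So $\Oh_{\Xi'}/\Oh_U\cong\eQ(-3)$ as well.

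Over the geometric generic point of $U$, the fibre of $\Xi$ is four points $l_i$ in general position. We can choose coordinates with $N=\sum y_il_il_i^t$ and $\sum l_i=0$. The linear part $\La_1$ of $\La'$ satisfies \eqref{eq!RC}, with the structure constants of the fibre of $\Xi'$ as its $c_{ij}^l$. By admissibility its vector is $q_1=\sum d_iy_il_i$ for some scalars $d_i$, and $\sum d_i\ne0$ because $\ka_1\ne0$. The vectors $\tilde l_i=(d_i,l_i)$ are therefore a basis. The matrix $\sum y_i\tilde l_i\tilde l_i^t$ has the same $N$ and $q_1$. It satisfies \eqref{eq!RC}, since its cofactors and its $\be_{0j}$ both generate the ideal of the four products $y_iy_jy_k$. By Lemma~\ref{lem!RC}(II) it equals $\La_1$. Its cokernel is the product of the coordinate rings of the four hyperplanes $y_i=0$. So the geometric generic fibre of $\Xi'$ is four reduced points, canonically indexed by those of $\Xi$.

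It follows that $\Xi$ is the normalisation of $\Xi'$. The inclusion $\Oh_{\Xi'}\subset\Oh_\Xi$ is a map of vector bundles with the same determinant, by (\ref{eq!Xi}). Since $H^0(\Oh_U)=\CC$, it is an isomorphism, and $\Xi'$ is smooth.

Finally, the tangent vectors to $C$ at $w$ with $dy=0$ form a space of dimension $4$. Every tangent vector satisfies $N(dy)z'(w)+q_1(dy)=0$, and this is a nontrivial condition on $dy$ because $\ka_1\ne0$. So the tangent space has dimension $\le7$, and $C$ is smooth at $w$.
\end{pf}

\begin{pfthm}{parts (III) and (IV)}
Take $t\ne0$ as in Theorem~\ref{thm!smooth}. The locus where $W_t$ is not quasismooth is projective and misses $T$, so it is finite over $\PP(V)$. It contains the $B_i$, and the rest of it lies over $\eL$. By Lemma~\ref{lem!L} it has dimension $1$, and it equals $\bigcup B_i$ if $T_4$ contains no line or conic. In that case the $B_i$ are disjoint: if $\ell_i\cap\ell_j\ne0$, then $M(P_i)$ and $M(P_j)$ have a common kernel vector, and $T_4$ contains the line $P_iP_j$.

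To prove that $W_t$ is terminal we use inversion of adjunction \cite{K}: if $H$ is a normal Cartier divisor on a normal Gorenstein variety $X$, and $D$ is an effective Cartier divisor not containing $H$, then $(X,H+D)$ is log canonical near $H$ exactly when $(H,D|_H)$ is log canonical. The cone over the K3 surface $T$ is log canonical. Hence so is the cone over every $3$-fold extension, and therefore every fibre of $C\to V$ is normal and log canonical. Applying the theorem four more times, we see that $(C,D_1+\dots+D_4)$ is log canonical near the fibre whenever the $D_j$ are the preimages of local coordinate hyperplanes at a point of $V$.

An exceptional divisor centred in the singular locus of $C$ has centre lying over a subset of codimension $\ge2$ in $V$. At a general point of this subset we can choose $D_1$ and $D_2$ to contain the centre. So its discrepancy is at least $-1+2=1$. Thus $W_t$ is terminal away from the points $\frac12(1^6)$, which are themselves terminal. This proves (III).

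A general line in $\PP(V)$ misses $\eL$ and the $\PP(\ell_i)$. By Bertini's theorem, the general sections of $W_t$ of dimensions $4$ and $3$ are quasismooth. Together with Theorem~\ref{thm!bound}, this proves (IV).
\end{pfthm}

We have not determined the exceptional values of $t$, nor which $3$-folds in case (c) of Theorem~\ref{thm!list} are quasismooth.

\section{Surfaces with $p_g=1$ and $K^2=2$}\label{sec!surfaces}
Let $Y$ be the canonical model of a regular surface of general type with $p_g=1$ and $K^2=2$. Suppose that its canonical curve $D\colon x=0$ is smooth and not hyperelliptic. Then $A=K_Y|_D$ is an ineffective theta characteristic, so $R(D,A)=R_{M^0}$ for a symmetric matrix $M^0=y_1M_1+y_2M_2+y_3M_3$ with smooth determinant curve \cite{Ca1}, \cite[Section 2]{C}. Since $H^1(nK_Y)=0$ for all $n$, the canonical ring of $Y$ is an extension of $R_{M^0}$. Proposition~\ref{prop!matrix} gives a matrix with
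\[M=M^0+x^2M_4,\qquad q=x\,q_2(y_1,y_2,y_3,x^2).\]
Let $T_Y$ be the scheme defined by (\ref{eq!format}) for the matrix $M^0+y_4M_4$.

\begin{thm}\label{thm!surfaces}
Suppose that $T_Y$ is a quasismooth surface. If $\ka\ne0$, then $Y$ is a complete intersection of type $(1,1,1,2)$ in the $6$-fold $W_0$ extending $T_Y$. If $\ka=0$, then the bicanonical map of $Y$ is a double cover of the quartic $T_Y$.
\end{thm}
\begin{pf}
If $\ka=0$, the canonical ring is $R_M$, and the claim follows. Otherwise $q$ is admissible by Lemma~\ref{lem!RC}. Since $D$ is smooth, the nodes of $T_Y$ have $y_4\ne0$, so $q_2$ is admissible on $T_Y$. By Proposition~\ref{prop!adm}, $q_2\cdot z=\ka_b$ for some $0\ne b\in V$. The section $a=xb$, $y_4=x^2$ of $W_0$ is an extension of $R_{M^0}$ with the same $M$ and $\ka$. By Proposition~\ref{prop!matrix}, it is $Y$.
\end{pf}

The construction of $\La$ works in families, so the hypotheses on $D$ and $T_Y$ and the condition $\ka\ne0$ are open. They can also be satisfied. A $3$-fold section of $W_0$ is quasismooth along the ample divisor $T$, so it has finitely many singular points. A general member $Y$ of the free linear system $|\Oh(2)|$ on it is therefore smooth. It has $K_Y=\Oh(1)$ and the required invariants, its canonical curve is a general plane section of $T_4$, and $T_Y=T$ with $\ka\ne0$. This proves Corollary~\ref{cor!surfaces}.

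\end{document}
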